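# A one-lemma proof of the little-dimension intersection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura, Takahashi and Yassemi used balanced big Cohen–Macaulay modules to extend the improved new intersection theorem to complexes of flat modules. We prove their theorem directly from the definition of such a module, by iterating one explicit mapping cone. The proof needs no theory of depth, acyclicity criterion, localization, completion or derived category. It treats both cases of the theorem together and gives a stronger statement.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring. Unadorned tensor products are over $R$. A module $B$ is *balanced big Cohen–Macaulay* if $B\ne\mathfrak mB$ and every system of parameters of $R$ is a regular sequence on $B$. The *little dimension* of a module $M$ is
$$\operatorname{ldim}M=\inf\{\dim Rz\mid z\in M\setminus\mathfrak mM\},\qquad \inf\emptyset=\infty .$$
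For a complex $X$, let $\sup X$ and $\inf X$ be the supremum and infimum of $\{i\mid H_i(X)\neq0\}$, and put $\operatorname{amp}X=\sup X-\inf X$.

**Theorem 1** (Nakamura–Takahashi–Yassemi [NTY, Theorem 1.2]). *Let $F=(0\to F_n\to\cdots\to F_0\to0)$ be a complex of flat $R$-modules such that $k\otimes F$ has nontrivial homology. Suppose that either*

- (a) *$\operatorname{amp}(B\otimes F)=0$ for some balanced big Cohen–Macaulay module $B$, or*
- (b) *$\operatorname{Supp}H_i(F)\subseteq\{\mathfrak m\}$ for all $i>0$.*

*Then $\dim R\le\operatorname{ldim}H_0(F)+\sup(k\otimes F)$.*

Like [NTY], we start from the following result, due to Hochster [H1] in equal characteristic and André [A] in general. See [BH, Corollary 8.5.3] for the passage to balanced modules.

**Existence theorem.** *Every commutative noetherian local ring has a balanced big Cohen–Macaulay module.*

It serves only to supply $B$ in case (b). Some input of this kind is unavoidable: case (b) contains the improved new intersection theorem of Evans and Griffith [EG], which is equivalent to the direct summand theorem [H2, D]. What we simplify is the whole deduction of Theorem 1 from $B$, which is the content of the proof in [NTY].

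### Previous proofs

The only proof of the full Theorem 1 that I know is the original one. It uses Iyengar's depth formula for complexes and his bound on depth [I, Theorem 2.1 and Lemma 3.3]. Case (b) also uses three results on restricted Tor-dimension [C, §5.3], Foxby's results on support [F], Sharp's theorems on big Cohen–Macaulay modules at nonmaximal primes [S], and an injective resolution of $B\otimes F$.

More is known when $F$ is a *finite free* complex in degrees $0,\dots,n$. Let $I$ be an ideal that annihilates a minimal generator of $H_0(F)$. Call a module *$I$-torsion* if each of its elements is killed by a power of $I$.

- Under (b), Iyengar [I, Theorem 3.1] deduced $n\ge\dim R-\dim R/I$ from the existence of $B$. Iyengar, Ma, Schwede and Walker [IMSW, Theorem 2.7] reproved this using derived complete complexes.
- Assuming only that $H_i(F)$ is $I$-torsion for $i>0$, Avramov, Iyengar and Neeman [AIN, Theorem 4.2] proved $n\ge\operatorname{height}I$. They use derived local cohomology, the ghost lemma and duality for perfect complexes.
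- Christensen and Ferraro [CF, Theorem 2.2] improved this bound to $\dim R-\dim R/I$. They use derived completion, a depth inequality for localizations, and the Auslander–Buchsbaum formula for complexes.

The papers [AIN] and [K] also bound the level of a perfect complex, an invariant not considered here.

### What is new

We give an elementary proof of the following statement, from which Theorem 1 follows at once.

**Theorem 2.** *Let $F$ be a complex of flat $R$-modules with $F_i=0$ for $i<0$. Let $I$ be an ideal that annihilates an element $z\in H_0(F)\setminus\mathfrak mH_0(F)$. Suppose that either*

- (A) *for some balanced big Cohen–Macaulay module $B$, the module $H_i(B\otimes F)$ is $I$-torsion for all $i>0$, or*
- (B) *$H_i(F)$ is $I$-torsion for all $i>0$.*

*Then $H_c(k\otimes F)\ne0$ for every integer $c$ with $0\le c\le\dim R-\dim R/I$.*

Theorem 2 also contains the theorem of Christensen and Ferraro, and extends it from finite free complexes to complexes of arbitrary flat modules. Besides the existence of $B$, its proof uses only prime avoidance, basic facts on systems of parameters, and the long exact homology sequence.

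## 2. The lemma

Call a complex *$I$-torsion* if all its homology modules are $I$-torsion.

**Lemma.** *Let $f\colon Y\to X$ be a chain map with $Y$ an $I$-torsion complex and $H_j(f)\neq0$. Let $x\in I$ act injectively on every $X_i$. Then for some $e\ge1$ there is a chain map $f'\colon Y'\to X/x^eX$ with $Y'$ an $I$-torsion complex and $H_{j+1}(f')\ne0$.*

*Proof.* Choose a cycle $u\in Y_j$ such that $f(u)$ is not a boundary. Since $H_j(Y)$ is $I$-torsion, we have $x^eu=\partial v$ for some $e\geq 1$ and $v\in Y_{j+1}$. Define a mapping cone $Y'$ and a chain map $f'$ by
$$Y'_i=Y_i\oplus Y_{i-1},\qquad \partial(s,t)=(\partial s-x^et,\,-\partial t),\qquad f'(s,t)=f(s)\bmod x^eX .$$
The exact sequences $H_i(Y)\to H_i(Y')\to H_{i-1}(Y)$ show that $Y'$ is $I$-torsion.

The pair $(v,u)\in Y'_{j+1}$ is a cycle. If its image under $f'$ were a boundary, then $f(v)=\partial p+x^eq$ for some $p\in X_{j+2}$ and $q\in X_{j+1}$. Applying $\partial$ gives $x^ef(u)=x^e\partial q$. Cancelling $x^e$ gives $f(u)=\partial q$, contrary to the choice of $u$. ∎

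## 3. Proofs of the theorems

For any module $M$, right exactness gives $H_0(M\otimes F)=M\otimes H_0(F)$. Moreover,
$$b\in M\setminus\mathfrak mM,\quad z\in H_0(F)\setminus\mathfrak mH_0(F)\quad\Longrightarrow\quad b\otimes z\ne0, \tag{$*$}$$
because modulo $\mathfrak m$ this element is a tensor product of two nonzero vectors over $k$.

### Proof of Theorem 2

In case (A), take the given $B$. In case (B), take any balanced big Cohen–Macaulay module $B$. Put $d=\dim R$ and fix $c$ with $0\le c\le d-\dim R/I$. Note that $I\subseteq\mathfrak m$, since $z\ne0$.

**Step 1. Choose parameters.** There is a system of parameters $y_1,\dots,y_{d-c},x_1,\dots,x_c$ with all $x_i\in I$.

Indeed, suppose that $0\le j<c$ and that $x_1,\dots,x_j\in I$ satisfy $\dim R/(x_1,\dots,x_j)=d-j$. Since $d-j>\dim R/I$, no minimal prime $\mathfrak p$ of $(x_1,\dots,x_j)$ with $\dim R/\mathfrak p=d-j$ contains $I$. Prime avoidance gives $x_{j+1}\in I$ outside all these primes, and it lowers the dimension by one. Finally, extend $x_1,\dots,x_c$ to a system of parameters by adjoining $\mathbf y=y_1,\dots,y_{d-c}$.

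**Step 2. Start in degree zero.** Put $N_0=B/\mathbf yB$. Choose $b\in B\setminus\mathfrak mB$, with image $\bar b\in N_0\setminus\mathfrak mN_0$. Define a complex $G$, a class $w\in H_0(G)$ and a chain map $g\colon G\to N_0\otimes F$ as follows.

- In case (A), let $G=B\otimes F$ and $w=b\otimes z$, and let $g$ be reduction modulo $\mathbf y$.
- In case (B), let $G=F$ and $w=z$, and let $g(s)=\bar b\otimes s$.

In both cases $H_i(G)$ is $I$-torsion for $i>0$, and $Iw=0$. Also $H_0(g)(w)=\bar b\otimes z$, which is nonzero by $(*)$.

Let $Y\subseteq G$ be the subcomplex in which $Y_i=G_i$ for $i\neq0$ and $Y_0$ is the preimage of $Rw$ under $G_0\to H_0(G)$. Then $H_0(Y)=Rw$ and $H_i(Y)=H_i(G)$ for $i>0$. So $Y$ is $I$-torsion, and $g|_Y\colon Y\to N_0\otimes F$ is nonzero on $H_0$.

**Step 3. Apply the lemma $c$ times.** We choose exponents $e_1,\dots,e_c\ge1$ successively so that, with
$$N_j=B/(\mathbf y,x_1^{e_1},\dots,x_j^{e_j})B,$$
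some chain map from an $I$-torsion complex to $N_j\otimes F$ is nonzero on $H_j$. Step 2 is the case $j=0$.

Suppose this holds for some $j<c$. The sequence $\mathbf y,x_1^{e_1},\dots,x_j^{e_j},x_{j+1},\dots,x_c$ is a system of parameters, so $x_{j+1}$ acts injectively on $N_j$. By flatness it acts injectively on each $N_j\otimes F_i$. The lemma, with $X=N_j\otimes F$ and $x=x_{j+1}$, supplies $e_{j+1}$ and the required map to $X/x^{e_{j+1}}X=N_{j+1}\otimes F$.

In particular, $H_c(N\otimes F)\ne0$ for $N=N_c$.

**Step 4. Pass to the residue field.** The module $N$ is killed by a system of parameters, hence by a power of $\mathfrak m$. By flatness, the complexes $(\mathfrak m^iN)\otimes F$ form a finite filtration of $N\otimes F$. Its successive quotients $(\mathfrak m^iN/\mathfrak m^{i+1}N)\otimes F$ are direct sums of copies of $k\otimes F$. If $H_c(k\otimes F)$ were zero, the long exact sequences would give $H_c(N\otimes F)=0$, contradicting Step 3. ∎

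### Proof of Theorem 1

If $H_0(F)=\mathfrak mH_0(F)$, the right-hand side of the inequality is $\infty$. Otherwise, choose $z\in H_0(F)\setminus\mathfrak mH_0(F)$ with $\dim Rz=\operatorname{ldim}H_0(F)$, and put $I=\operatorname{ann}z\subseteq\mathfrak m$.

Since $H_0(B\otimes F)\ne0$ by $(*)$, condition (a) says that $H_i(B\otimes F)=0$ for $i>0$. So (a) implies (A). In a module with support contained in $\{\mathfrak m\}$, each element is killed by a power of $\mathfrak m$. So (b) implies (B). Theorem 2 now gives
$$\sup(k\otimes F)\ \ge\ \dim R-\dim R/I\ =\ \dim R-\operatorname{ldim}H_0(F).\qquad ∎$$

## 4. Comparison and credit

Most of the work in [NTY] goes into showing that, under (b), the higher homology of $B\otimes F$ is still supported at $\mathfrak m$. This is not formal, because $B$ need not be flat. The proofs in [IMSW] and [CF] have a corresponding step, in which they localize at an associated prime of the top homology of the tensor product and compare depths.

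The lemma removes this step by placing its two hypotheses on different complexes. Torsion is required only of the source $Y$, and injectivity of $x$ only on the target $X$. Hence torsion never has to be transported through $B\otimes-$. For the same reason, (a) and (b) differ only in the choice of the initial map. The iteration also produces a nonzero class in the required degree directly, so no depth formula is needed at the end.

Several ingredients have precedents. The subcomplex $Y$ in Step 2, and the use of maps from torsion complexes, come from the proof of [AIN, Theorem 4.2]. The iterated cone in Step 3 is a Koszul complex on powers of parameters with coefficients in $Y$. Hochster [H2] used Koszul complexes on high powers of parameters to deduce the improved new intersection theorem from the canonical element property. Reducing modulo the remaining parameters is a classical device (compare [BH, §9.4]), and $(*)$ is also observed in [NTY]. The contribution here is to show that, with these devices, the one-element lemma suffices for the full theorem.
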